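\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[The order of functions with radially distributed values]{The order of entire functions with radially distributed zeros and $1$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an entire function of finite order with infinitely many zeros and $1$-points. Suppose that the $1$-points lie on finitely many rays and that the zeros accumulate in at most $n$ other directions. We show that the order of $f$ is at most $3n/4$, unless $f$ belongs to an exceptional family of solutions of Sibuya's functional equation. This gives the exact set of possible orders for every~$n$. If the zeros also lie on rays, then, with the same exception, the order is at most one quarter of the total number of rays. These results follow from a bound for the opening of the sectors in which $f$ tends to~$0$.
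\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

A \emph{ray} is a closed half-line starting at the origin, and a \emph{system of rays} is a finite union of rays. Let $A$ and $B$ be systems of rays with $A\cap B=\{0\}$. We ask which orders of growth are possible for an entire function whose zeros lie on $A$ and whose $1$-points lie on~$B$.

The subject goes back to Biernacki~\cite{Bi} and Milloux~\cite{Mi}. The basic general result is due to Edrei~\cite{Ed}.

\begin{thmx}\label{thmA}
If all zeros and $1$-points of an entire function lie on a system of rays, then its order is at most $\pi/\delta$, where $\delta$ is the smallest angle between these rays.
\end{thmx}

We say that the zeros of $f$ are \emph{close to} $A$ if, for every $\eps>0$, all but finitely many of them are within angle $\eps$ of a ray of~$A$. The same terminology is used for the $1$-points. The pair $(A,B)$ is \emph{minimal} if no ray can be omitted without losing one of these two properties. Bergweiler, Eremenko and Hinkkanen \cite[Theorem~4]{BEH} described the situation where zeros and $1$-points are only close to the rays.

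\begin{thmx}\label{thmB}
Let $f$ be a transcendental entire function of order $\rho<\infty$ whose zeros are close to $A$ and whose $1$-points are close to~$B$. Suppose that $A\cap B=\{0\}$ and that $(A,B)$ is minimal. Then $\rho>1/2$, and some of the rays of $A\cup B$ divide the plane into an even number of open sectors, called even and odd alternately, with the following properties:
\begin{enumerate}
\item[$(i)$] Every even sector has opening $\pi/\rho$ and contains no ray of $A\cup B$.
\item[$(ii)$] Every odd sector has opening at most $\pi/\rho$. Either it is bounded by two rays of $B$ and contains no ray of $B$, or it is bounded by two rays of $A$ and contains no ray of~$A$.
\item[$(iii)$] An odd sector which contains no ray of $A\cup B$ has opening $\pi/\rho$.
\end{enumerate}
\end{thmx}

We call an odd sector a \emph{$0$-sector} if it is bounded by rays of $B$, and a \emph{$1$-sector} otherwise. The function $f$ tends to $0$ inside the former and to $1$ inside the latter.

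Under the hypotheses of Theorem~\ref{thmB} the number of rays of $A$ gives no bound for the order. For odd $k$ the function
\begin{equation}\label{example}
\exp(z^k)\prod_{j=1}^\infty\left(1+\frac{z}{j^3}\right)
\end{equation}
has order $k$, its zeros are negative, and its $1$-points are close to $2k$ other rays.

Much less is known when the points lie exactly on the rays. The cases of two lines and of three rays are studied in~\cite{BEH}; see \cite{BE1,BE2} for later work on sectors and on meromorphic functions. Non-trivial examples come from anharmonic oscillators. The next result was proved in \cite[Theorem~3]{BEH} for $\alpha=2\pi/5,2\pi/6,2\pi/7,\dots$, and by Eremenko~\cite{Er} for the remaining values of~$\alpha$.

\begin{thmx}\label{thmC}
Let $0<\alpha\leq\pi/3$ or $\alpha=2\pi/5$. Then there is an entire function $G_\alpha$ of order $\pi/(2\pi-2\alpha)$ whose zeros lie on the positive ray and whose $1$-points lie on the rays $\arg z=\pm\alpha$.
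\end{thmx}

We will see that exact distribution imposes strong restrictions for arbitrary systems of rays, and that it is enough to require it of the $1$-points. For $n\in\N$ let $\cR_n$ be the class of entire functions $f$ of finite order, with infinitely many zeros and infinitely many $1$-points, such that
\begin{itemize}
\item the zeros of $f$ are close to a system $A$ of at most $n$ rays, and
\item all but finitely many $1$-points of $f$ lie on a system $B$ with $A\cap B=\{0\}$.
\end{itemize}
The number of rays of $B$ is not restricted, and no symmetry is assumed.

We call an entire function $f$ \emph{exceptional of degree $m\in\N$} if it has order $5m/6$ and satisfies
\begin{equation}\label{sibuya}
f(\omega z)f(\omega^{-1}z)=1-f(z),\qquad \omega=\exp\frac{8\pi i}{5m},
\end{equation}
and if, with finitely many exceptions, its zeros lie on $m$ equally spaced rays and its $1$-points lie on the $2m$ rays obtained from these by rotation through $\pm2\pi/(5m)$. For $m=1$, \eqref{sibuya} is Sibuya's equation for the Stokes multiplier of the cubic oscillator~\cite{Si}.

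Our main result determines the orders which occur in~$\cR_n$.

\begin{theorem}\label{thm1}
If $f\in\cR_n$, then $f$ has order at most $3n/4$, or $f$ is exceptional of some degree $m\leq n$. The set of orders of the functions in $\cR_n$ is
\begin{equation}\label{On}
O_n=\left(\frac12,\frac{3n}{4}\right]\cup\left\{\frac{5m}{6}\colon m=1,\dots,n\right\}.
\end{equation}
\end{theorem}

If the zeros also lie on rays, then Theorem~\ref{thmA} makes the hypothesis of finite order superfluous, and we obtain more.

\begin{theorem}\label{thm2}
Let $f$ be an entire function with infinitely many zeros, all on $A$, and infinitely many $1$-points, all on $B$. Suppose that $A\cap B=\{0\}$, that $A$ consists of $n$ rays, and that $A\cup B$ consists of $N$ rays. Let $\rho$ be the order of~$f$.
\begin{enumerate}
\item[$(a)$] We have $\rho\in O_n$ and $\rho\neq1$. Conversely, every $\rho\in O_n$ with $\rho>1$ occurs.
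\item[$(b)$] We have $\rho\leq N/4$, unless $f$ or $1-f$ is exceptional, in which case $\rho\leq 5N/18$. Both bounds are attained whenever $3$ divides~$N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be as in Theorem~\ref{thm2} and suppose that $A\subset\R$. Then
\[
\rho\in\left(\frac12,\frac34\right]\cup\left\{\frac56\right\}\cup\left(1,\frac32\right]\cup\left\{\frac53\right\},
\]
and all these orders occur.
\end{corollary}

These results are consequences of the following theorem about a single sector.

\begin{theorem}\label{thm3}
Let $f\in\cR_n$ have order $\rho$, let $(A,B)$ be minimal, and let $S$ be a $0$-sector.
\begin{enumerate}
\item[$(a)$] The opening of $S$ is less than $\pi/\rho$. For each boundary ray of $S$ there is a ray of $A$ in $S$ which makes an angle less than $\pi/(2\rho)$ with it.
\item[$(b)$] If $S$ contains only one ray of $A$, then the opening of $S$ is at most $\pi/(2\rho)$, or $f$ is exceptional.
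\end{enumerate}
\end{theorem}

\begin{remark}
It was left open in \cite{BEH} for which $\alpha\in(\pi/3,\pi/2)$ a function as in Theorem~\ref{thmC} exists. The case $n=1$ of Theorem~\ref{thm1} shows that $2\pi/5$ is the only such value.
\end{remark}

\begin{remark}
The list of orders is complete in Theorem~\ref{thm1} and in Corollary~\ref{cor}. In Theorem~\ref{thm2}$(a)$ it is complete for $\rho\geq1$. We do not know whether an order in $(3/4,1)$ other than $5/6$ can occur when the zeros lie exactly on two or more rays. Nor do we obtain a list of all pairs $(A,B)$ which can occur.
\end{remark}

\begin{remark}
The product of $f$ with its reflection in a line containing $1$-points was used in the proof of \cite[Theorem~1]{BEH}. We use the reflections in both boundary rays of~$S$. The auxiliary function $Q$ in section~\ref{two} is modelled on the fusion relations, or $T$-system, for spectral determinants of anharmonic oscillators; see~\cite{DDT}. No differential equation is needed in our argument.
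\end{remark}

In section~\ref{prelim} we introduce the indicators with which we work. Part $(a)$ of Theorem~\ref{thm3} is proved in section~\ref{one}, and part $(b)$ in sections \ref{two} and~\ref{exc}. The other results are deduced in section~\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Trigonometric convexity}
A continuous function $H$ on an interval is called \emph{trigonometrically convex} if the distribution $\mu_H=H''+H$ is a non-negative measure. Then $H$ has one-sided derivatives, and $\mu_H(\{s\})=H'(s+)-H'(s-)$. If $s<t$ are interior points of the interval, integration by parts gives
\begin{equation}\label{conv}
H(t)-H(s)\cos(t-s)-H'(s+)\sin(t-s)=\int_{(s,t)}\sin(t-\varphi)\,d\mu_H(\varphi).
\end{equation}
The integrand is positive when $t-s\leq\pi$. There is an analogous formula with the roles of the two endpoints interchanged.

\subsection{Limit functions}
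Write $M(r,f)=\max_{|z|=r}|f(z)|$. The following facts are established in the proof of \cite[Theorem~4]{BEH}, by means of P\'olya peaks.

\begin{lemma}\label{lemma1}
Let $f$ be as in Theorem~\ref{thmB}. Then $\log M(2r,f)=O(\log M(r,f))$. Every sequence tending to $\infty$ has a subsequence $(r_j)$ for which the limits
\[
u(z)=\lim_{j\to\infty}\frac{\log|f(r_jz)|}{\log M(r_j,f)}
\quad\text{and}\quad
v(z)=\lim_{j\to\infty}\frac{\log|1-f(r_jz)|}{\log M(r_j,f)}
\]
exist in $L^1_{\mathrm{loc}}$. They are subharmonic, and $u$ is harmonic outside~$A$. In every $0$-sector we have $u<0$ and $v=0$. In every even sector $\theta'<\arg z<\theta'+\pi/\rho$ we have
\[
u(re^{i\theta})=v(re^{i\theta})=Cr^\rho\sin\rho(\theta-\theta')
\]
with some $C>0$.
\end{lemma}

From now until the end of section~\ref{exc}, $f$ and $S$ are as in Theorem~\ref{thm3}. We use the angular variable $\varphi$ defined by
\[
z=r\exp i\left(\theta_0+\frac{\varphi}{\rho}\right),
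\]
where $\theta_0$ is chosen so that $S$ is given by $0<\varphi<\beta$. Thus $\beta\leq\pi$. Functions of the argument of $z$ are regarded as functions of $\varphi\in\R$ with period $2\pi\rho$. Let $L_1$ and $L_2$ be the rays $\varphi=0$ and $\varphi=\beta$. The even sectors adjacent to $S$, which may coincide, are given by $-\pi<\varphi<0$ and $\beta<\varphi<\beta+\pi$. With finitely many exceptions, the $1$-points with $-\pi<\varphi<\beta+\pi$ lie on $L_1\cup L_2$.

Let $a>0$ be a constant, to be specified in section~\ref{two}, and put
\[
V(r)=\frac1a\log\left|f\left(r\exp i\left(\theta_0-\frac{\pi}{2\rho}\right)\right)\right| .
\]
The convergence in Lemma~\ref{lemma1} is locally uniform in the even sectors, since the zeros and $1$-points do not accumulate there. Hence $V(r)/\log M(r,f)$ lies between two positive constants for large $r$, and
\begin{equation}\label{regvar}
\lim_{r\to\infty}\frac{V(tr)}{V(r)}=t^\rho\quad\text{for all } t>0.
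\end{equation}

Let $\cE$ be the class of entire functions $g\not\equiv0$ with $\log M(r,g)=O(V(r))$. A \emph{limit function} of $g\in\cE$ is a limit in $L^1_{\mathrm{loc}}$ of $\log|g(r_jz)|/V(r_j)$, where $r_j\to\infty$. Every sequence has a subsequence along which such a limit exists and is subharmonic. The set of limit functions is compact, and by \eqref{regvar} it is invariant under $u(z)\mapsto t^{-\rho}u(tz)$. Its upper envelope is therefore a subharmonic function of the form $r^\rho h_g(\varphi)$. The function $h_g$ is trigonometrically convex, and it is called the \emph{indicator} of~$g$. For these standard facts see \cite[Chapter~3]{Az} and \cite[\S\,3.2]{Ho}.

We say that $g$ is \emph{regular} on an open interval $I$ if all its limit functions are equal to $r^\rho h_g(\varphi)$ for $\varphi\in I$.

\begin{lemma}\label{lemma2}
Let $g_1,g_2\in\cE$, and let $g_1$ be regular on~$I$.
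\begin{enumerate}
\item[$(a)$] We have $h_{g_1g_2}=h_{g_1}+h_{g_2}$ on~$I$.
\item[$(b)$] If $g_2/g_1$ has only finitely many poles with $\varphi\in I$, then $h_{g_2}-h_{g_1}$ is trigonometrically convex on~$I$.
\item[$(c)$] If $g=g_2-g_1\not\equiv0$, then $\max\{h_g,h_{g_1}\}=\max\{h_{g_2},h_{g_1}\}$ on~$I$. If, in addition, $g_2$ is regular and $h_{g_2}>h_{g_1}$ on $I$, then $g$ is regular on~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By passing to subsequences we can form the limit functions of all functions involved along the same sequence. Let $u_1$ and $u_2$ be those of $g_1$ and $g_2$. Then $u_1=r^\rho h_{g_1}$ for $\varphi\in I$, and the limit function of $g_1g_2$ is $u_1+u_2$. Taking the supremum over $u_2$ gives~$(a)$.

In $(b)$ the function $u_2-u_1$ is subharmonic for $\varphi\in I$. The supremum of these functions is $r^\rho(h_{g_2}-h_{g_1})$. It is continuous, and hence subharmonic.

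For $(c)$, note that $\max\{|g|,|g_1|\}$ and $\max\{|g_2|,|g_1|\}$ differ by a factor of at most~$2$. So the limit function $u$ of $g$ satisfies $\max\{u,u_1\}=\max\{u_2,u_1\}$ almost everywhere. Both sides are subharmonic, so they agree everywhere. Both assertions follow.
\end{proof}

We write $h=h_f$ and $k=h_{1-f}$. Let $t_1$ be the smallest $\varphi\in(0,\beta)$ corresponding to a ray of $A$, with $t_1=\beta$ if there is none. The limit functions of $f$ are harmonic for $-\pi<\varphi<t_1$. So Lemma~\ref{lemma1} and the choice of $V$ show that $f$ is regular on $(-\pi,t_1)$, with
\begin{equation}\label{h1}
h(\varphi)=-a\sin\varphi\quad\text{for } -\pi\leq\varphi\leq t_1 .
\end{equation}
Moreover, $h(\beta)=0$, and $1-f$ is regular on $(-\pi,\beta)$, with
\begin{equation}\label{k1}
k(\varphi)=
\begin{cases}
-a\sin\varphi&\text{if } -\pi\leq\varphi\leq0,\\
0&\text{if } 0\leq\varphi\leq\beta.
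\end{cases}
\end{equation}

\section{Proof of Theorem~\ref{thm3}$(a)$: One reflection}\label{one}

For $j=1,2$ let $\sigma_j$ be the reflection in the line containing $L_j$, and put
\[
f_j(z)=\overline{f(\sigma_j(z))}
\quad\text{and}\quad
P_j=1-ff_j .
\]
Since $f$ has zeros, $P_j\not\equiv0$. Thus $P_j\in\cE$. Let $p_j$ be the indicator of~$P_j$.

At a $1$-point of $f$ on $L_j$, the functions $1-f$ and $1-f_j$ vanish to the same order. The identity $P_j=(1-f)+f(1-f_j)$ therefore shows that
\begin{equation}\label{div}
\frac{P_j}{1-f}\quad\text{has no poles on } L_j .
\end{equation}
By Lemma~\ref{lemma2}$(b)$, the function $p_1-k$ is trigonometrically convex near~$0$. Hence \eqref{k1} gives $p_1'(0+)-p_1'(0-)\geq a$. Since $|P_1\circ\sigma_1|=|P_1|$, the function $p_1$ is even. We conclude that
\begin{equation}\label{slope}
p_1'(0+)\geq\frac a2 .
\end{equation}

Let $\tau$ be the largest number in $[t_1,\beta]$ such that $h(\varphi)=-a\sin\varphi$ on $[0,\tau]$. For $|\varphi|\leq\tau$ we have
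\begin{equation}\label{nonpos}
p_1(\varphi)\leq\max\{0,h(\varphi)+h(-\varphi)\}=0 .
\end{equation}
On the other hand, \eqref{conv} with $(s,t)=(0,\pi/2)$ and \eqref{slope} give $p_1(\pi/2)\geq a/2>0$. Thus
\begin{equation}\label{tau}
t_1\leq\tau<\frac\pi2 .
\end{equation}

Suppose that $\beta=\pi$. Then $h(0)=h(\pi)=0$, and \eqref{conv} shows that $\mu_h$ vanishes on $(0,\pi)$. Hence $\tau=\pi$, contradicting~\eqref{tau}. So $\beta<\pi$, and $S$ contains a ray of $A$ by Theorem~\ref{thmB}$(iii)$. Now \eqref{tau} is the assertion about~$L_1$. The assertion about $L_2$ follows in the same way. \qed

\section{Beginning of the proof of Theorem~\ref{thm3}$(b)$: Two reflections}\label{two}

We now assume that $\varphi=t_1$ is the only ray of $A$ in $S$, and put $t_2=\beta-t_1$. By part $(a)$ we have $0<t_j<\pi/2$ for $j=1,2$. We choose
\[
a=\sin t_2,\qquad b=\sin t_1,\qquad c=\sin\beta .
\]
The aim of this section is the following lemma.

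\begin{lemma}\label{lemma3}
If $\beta>\pi/2$, then $t_1=t_2=\pi/3$ and $P_1P_2=1-f$. Moreover, in this case
\begin{equation}\label{pexc}
p_1(\varphi)=p_2(\beta+\varphi)=c\sin\left(|\varphi|-\frac\pi3\right)\quad\text{for } |\varphi|\leq\pi .
\end{equation}
\end{lemma}

\subsection{The indicators of $f$, $P_1$ and $P_2$}
Every limit function of $f$ is harmonic for $t_1<\varphi<\beta+\pi$. By Lemma~\ref{lemma1} it is a constant multiple of $r^\rho\sin(\varphi-\beta)$ there. A subharmonic function cannot have a jump across a ray, so \eqref{h1} shows that the constant is~$b$. Thus $f$ and $1-f$ are regular on $(-\pi,\beta+\pi)$. On this interval $k=\max\{h,0\}$ and
\begin{equation}\label{h2}
h(\varphi)=
\begin{cases}
-a\sin\varphi&\text{if } \varphi\leq t_1,\\
b\sin(\varphi-\beta)=-a\sin\varphi+c\sin(\varphi-t_1)&\text{if } \varphi\geq t_1 .
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{atom}
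\mu_h(\{t_1\})=c .
\end{equation}
The substitution $\varphi\mapsto\beta-\varphi$ interchanges $a$ with $b$ and the index $1$ with the index~$2$. So every statement below about one index holds also for the other.

By \eqref{h2}, the function $ff_1$ is regular on $(-\pi,\pi)$, and its indicator is $c\sin(|\varphi|-t_1)>0$ for $t_1<|\varphi|<\pi$. By Lemma~\ref{lemma2}$(c)$, $P_1$ is regular for $t_1<|\varphi|<\pi$ and has the same indicator there. Define $\eps_1$ and $\eps_2$ on $[0,\pi]$ by
\begin{equation}\label{eps}
\begin{aligned}
p_1(\varphi)&=c\sin(|\varphi|-t_1)+\eps_1(|\varphi|),\\
p_2(\beta+\varphi)&=c\sin(|\varphi|-t_2)+\eps_2(|\varphi|).
\end{aligned}
\end{equation}
Then $\eps_j$ is trigonometrically convex on $(0,\pi)$ and vanishes on $[t_j,\pi]$. Formula \eqref{conv}, with the endpoints interchanged, shows that $\eps_j\geq0$.

Put
\begin{equation}\label{x}
x_j=\sin(\beta+t_j),\quad\text{so that}\quad x_1=2c\cos t_1-a,\quad x_2=2c\cos t_2-b .
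\end{equation}
Inequality \eqref{slope} now takes the form
\begin{equation}\label{e1}
\eps_j'(0+)\geq-\frac{x_j}{2}.
\end{equation}
Since $\eps_j(t_j)=0$, formula \eqref{conv} on $[0,t_j]$ gives $\eps_j(0)\cos t_j+\eps_j'(0+)\sin t_j\leq0$. Thus
\begin{equation}\label{e2}
0\leq\eps_j(0)\leq\frac{x_j}{2}\tan t_j ,
\end{equation}
and in particular $x_j\geq0$. If $\eps_j(0)=0$, then $\eps_j'(0+)\geq0$, and the same formula shows that $\eps_j'(0+)=0$ and that $\mu_{\eps_j}$ vanishes on $(0,t_j)$. Hence
\begin{equation}\label{e3}
\eps_j(0)=0\quad\Longrightarrow\quad\eps_j\equiv0 .
\end{equation}

\subsection{The auxiliary function}
Let $I=(\beta-\pi,\pi)$. The function $P_2$ is regular on $(\beta-\pi,t_1)$, and $P_1$ is regular on $(t_1,\pi)$. By Lemma~\ref{lemma2}$(a)$ and continuity, $P_1P_2$ has indicator $p_1+p_2$ on~$I$. Put $w=p_1+p_2-k$. Using \eqref{h2}, \eqref{eps} and \eqref{x} we find that
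\begin{equation}\label{w}
w(\varphi)=
\begin{cases}
x_1\sin|\varphi|+\eps_1(|\varphi|)&\text{if } \beta-\pi<\varphi\leq0,\\
\eps_1(\varphi)+\eps_2(\beta-\varphi)&\text{if } 0\leq\varphi\leq\beta,\\
x_2\sin(\varphi-\beta)+\eps_2(\varphi-\beta)&\text{if } \beta\leq\varphi<\pi .
\end{cases}
\end{equation}
All terms on the right are non-negative. Note that $w(0)=\eps_1(0)$ and $w(\beta)=\eps_2(0)$.

We consider
\begin{equation}\label{Q}
Q=P_1P_2-(1-f)=f\,(1-f_1-f_2+ff_1f_2).
\end{equation}
The second expression shows that $Q/f$ is entire. The first one, together with \eqref{div}, shows that $Q/(1-f)$ has no poles on $L_1\cup L_2$. Hence $Q/(f(1-f))$ has only finitely many poles with $\varphi\in I$.

\begin{proof}[Proof of Lemma~\ref{lemma3}]
Let $\beta>\pi/2$, so that $\cos\beta<0$. We first show that $Q\equiv0$. Suppose that this is not the case, and put $q=h_Q-k$.

By Lemma~\ref{lemma2}$(b)$, the function $q-h$ is trigonometrically convex on~$I$. So $q$ is trigonometrically convex on $I$, and \eqref{atom} gives
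\begin{equation}\label{q1}
\mu_q(\{t_1\})\geq c .
\end{equation}
Lemma~\ref{lemma2}$(c)$ yields $\max\{q,0\}=\max\{w,0\}=w$. Thus
\begin{equation}\label{q2}
q\leq w\ \text{on } I,\quad\text{with equality wherever } w>0 .
\end{equation}
From \eqref{conv} with $(s,t)=(0,\beta)$ and \eqref{q1} we obtain
\begin{equation}\label{key}
c\sin t_2\leq q(\beta)-q(0)\cos\beta-q'(0+)\sin\beta .
\end{equation}
Up to interchanging the indices, there are three cases.

\smallskip
\emph{Case 1: $\eps_1(0)>0$.} Then $q=w$ near $0$. So $q(0)=\eps_1(0)$ and $q'(0+)=\eps_1'(0+)$. Also $q(\beta)\leq\eps_2(0)$. Inserting \eqref{e1} and \eqref{e2} into \eqref{key}, and using $\cos\beta<0$, we get
\begin{align*}
c\sin t_2
&\leq\frac{x_2}{2}\tan t_2+\frac{x_1}{2}\left(\sin\beta-\cos\beta\tan t_1\right)\\
&=\frac{\sin t_2}{2}\left(\frac{x_1}{\cos t_1}+\frac{x_2}{\cos t_2}\right)\\
&=\sin t_2\left(c+\frac{\cos\beta}{2}\left(\tan t_1+\tan t_2\right)\right).
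\end{align*}
This is impossible, since $\cos\beta<0$.

\smallskip
\emph{Case 2: $\eps_1(0)=\eps_2(0)=0$ and $x_1>0$.} By \eqref{e3} we have $\eps_1\equiv\eps_2\equiv0$. So \eqref{w} and \eqref{q2} give $q(\varphi)=x_1\sin|\varphi|$ for $\beta-\pi<\varphi<0$. Hence $q(0)=0$ and $q'(0+)\geq q'(0-)=-x_1$. Since $q(\beta)\leq0$, inequality \eqref{key} gives $\sin t_2\leq x_1$, that is,
\[
\sin(\beta-t_1)\leq\sin(\beta+t_1).
\]
Again this contradicts $\cos\beta<0$.

\smallskip
\emph{Case 3: $x_1=x_2=0$.} Then $\beta+t_1=\beta+t_2=\pi$, so that $t_1=t_2=\pi/3$ and $I=(-\pi/3,\pi)$. By \eqref{e2} and \eqref{e3} we have $w\equiv0$, and hence $q\leq0$ on~$I$. But \eqref{conv} with $(s,t)=(-\pi/6,5\pi/6)$ and \eqref{q1} give
\[
q\left(-\frac\pi6\right)+q\left(\frac{5\pi}{6}\right)\geq c>0 .
\]

\smallskip
Each case leads to a contradiction. Thus $Q\equiv0$, that is, $P_1P_2=1-f$. It follows that $w\equiv0$ on~$I$. By \eqref{w} we then have $x_1=x_2=0$ and $\eps_1(0)=\eps_2(0)=0$. This gives $t_1=t_2=\pi/3$, and \eqref{pexc} follows from \eqref{eps} and~\eqref{e3}.
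\end{proof}

\section{Completion of the proof of Theorem~\ref{thm3}$(b)$: The exceptional case}\label{exc}

We have to show that $f$ is exceptional if $\beta>\pi/2$. By Lemma~\ref{lemma3} we then have $\beta=2\pi/3$ and
\begin{equation}\label{rel}
1-f_1-f_2+ff_1f_2=0 .
\end{equation}
Put $\omega=\exp(2i\beta/\rho)$. Then $f_1(z)=f_2(\omega z)$. So we can define entire functions $g_j$, $j\in\Z$, by
\[
g_{-1}=f_2,\quad g_0=f,\quad g_1=f_1\quad\text{and}\quad g_{j+2}(z)=g_j(\omega z).
\]
They satisfy $\overline{g_j\circ\sigma_1}=g_{1-j}$. Applying this reflection and the powers of the rotation to \eqref{rel}, we obtain
\begin{equation}\label{rec}
g_{j+1}(1-g_{j-1}g_j)=1-g_{j-1}\quad\text{for all } j\in\Z .
\end{equation}
This is the classical recursion of period five. Indeed, none of the functions $1-g_{j-1}g_j$ vanishes identically, and with $X=g_j$ and $Y=g_{j+1}$ we compute
\[
g_{j+2}=\frac{1-X}{1-XY},\quad g_{j+3}=1-XY,\quad g_{j+4}=\frac{1-Y}{1-XY},\quad g_{j+5}=X .
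\]
In particular, $P_1=g_3=g_{-2}$ and $P_2=g_2$, that is,
\begin{equation}\label{shift}
P_1(z)=f(\omega^{-1}z)\quad\text{and}\quad P_2(z)=f(\omega z).
\end{equation}
Moreover, $g_0=g_5=1-g_2g_3=1-g_2g_{-2}$. Thus
\begin{equation}\label{fe}
f(\omega z)f(\omega^{-1}z)=1-f(z).
\end{equation}

Next we determine the indicator of~$f$. Put $\Lambda=\pi/3+(5\pi/3)\Z$. We claim that
\begin{equation}\label{hexc}
h(\varphi)=c\sin\left(|\varphi-\lambda|-\frac\pi3\right)\quad\text{for } \lambda\in\Lambda \text{ and } |\varphi-\lambda|\leq\pi .
\end{equation}
For $\lambda=\pi/3$ this is \eqref{h2}. For $\lambda=-2\beta=-4\pi/3$ and $\lambda=3\beta=2\pi$ it follows from \eqref{pexc} and \eqref{shift}. The functions $g_5$ and $g_{-5}$ are the reflections of $f$ in the lines containing the rays $\varphi=-2\beta$ and $\varphi=3\beta$, and both are equal to~$f$. So $h$ is symmetric about $-4\pi/3$ and about $2\pi$. This yields \eqref{hexc} for all $\lambda\in\Lambda$.

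The support of $\mu_h$ is thus $\Lambda$, and $h$ has period $2\pi\rho$. Hence $\rho=5m/6$ for some $m\in\N$, and $\omega=\exp(8\pi i/(5m))$. So \eqref{fe} is~\eqref{sibuya}.

By Lemma~\ref{lemma1}, applied to $f$ and to $1-f$, the indicator $h$ is positive in the even sectors and vanishes in the $1$-sectors. Now \eqref{hexc} shows that there are no $1$-sectors, and that the $0$-sectors are given by $|\varphi-\lambda|<\pi/3$ with $\lambda\in\Lambda$. By Theorem~\ref{thmB}, the rays of $B$ are those with $\varphi\in\Lambda\pm\pi/3$.

Finally, if $f(z)=0$, then $f(\omega z)=1$ by \eqref{fe}. So all but finitely many zeros satisfy $\varphi+4\pi/3\in\Lambda\pm\pi/3$, that is, $\varphi\in\Lambda$ or $\varphi\in\Lambda-\pi$. The rays with $\varphi\in\Lambda-\pi$ lie in even sectors and thus contain only finitely many zeros. The rays with $\varphi\in\Lambda$ are $m$ equally spaced rays, and the angle $\pi/3$ in the variable $\varphi$ corresponds to the angle $2\pi/(5m)$ in the plane. Hence $f$ is exceptional of degree~$m$. \qed

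\section{Proofs of Theorems~\ref{thm1} and \ref{thm2} and of Corollary~\ref{cor}}\label{final}

In all three proofs we may pass to a minimal pair $(A,B)$. This does not increase the numbers of rays, and all but finitely many $1$-points still lie on~$B$. Let $S_1,\dots,S_\ell$ be the odd sectors, and let $\beta_j/\rho$ be the opening of~$S_j$. Their closures meet only at the origin. Adding the openings of all sectors, we obtain
\begin{equation}\label{sum}
\rho=\sum_{j=1}^\ell d_j,\quad\text{where}\quad d_j=\frac{\pi+\beta_j}{2\pi}\in\left(\frac12,1\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $f$ is exceptional of degree $m$, then its zeros accumulate in $m$ directions, so that $m\leq n$.

Suppose that $f$ is not exceptional, and let $n_j$ be the number of rays of $A$ in the closure of~$S_j$. If $S_j$ is a $1$-sector, then $n_j=2$. If $S_j$ is a $0$-sector, then $n_j\geq1$ by Theorem~\ref{thm3}$(a)$. If $n_j=1$, then $\beta_j\leq\pi/2$ by Theorem~\ref{thm3}$(b)$, and hence $d_j\leq3/4$. In all cases $d_j\leq3n_j/4$. So \eqref{sum} gives $\rho\leq3n/4$. As $\rho>1/2$, we have $\rho\in O_n$.

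It remains to show that every number in $O_n$ occurs. Let $1\leq m\leq n$, and let $G_\alpha$ be as in Theorem~\ref{thmC}. Its order is not an integer, so it has infinitely many zeros and $1$-points. The function
\begin{equation}\label{Gm}
G_\alpha(z^m)
\end{equation}
has its zeros on $m$ rays and its $1$-points on $2m$ other rays. Its order runs through $(m/2,3m/4]\cup\{5m/6\}$ as $\alpha$ varies. For $n=1$ this is all of $O_1$. For $n\geq2$ the intervals $(m/2,3m/4]$ with $2\leq m\leq n$ cover $(1,3n/4]$, so only the orders in $(3/4,1]$ are missing.

For $1/2<\rho<1$ let $g(z)=\prod_{j\geq1}(1-z/j^{1/\rho})$, and put $\alpha=\pi-\pi/(2\rho)$. The classical asymptotics of such products \cite[Chapter~I]{Le} show that $g$ tends to $0$ in closed subsectors of $|\arg z|<\alpha$ and to $\infty$ in closed subsectors of $\alpha<|\arg z|\leq\pi$. So the $1$-points of $g$ are close to the rays $\arg z=\pm\alpha$. There are infinitely many of them, since $\rho$ is not an integer. Thus $1-g$ belongs to $\cR_2$ and has order~$\rho$.

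For $\rho=1$ we take $g(z)=1/\Gamma(-z)$. By Stirling's formula its $1$-points are close to the imaginary axis. There are infinitely many of them, since $g$ has order $1$ but is not of exponential type. Again $1-g\in\cR_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thmA} the order is finite. So $f\in\cR_n$ and $1-f\in\cR_{N-n}$. The $1$-sectors of $f$ are the $0$-sectors of $1-f$. Hence Theorem~\ref{thm3} applies to all odd sectors. In particular, $d_j<1$ for all $j$, and the closure of $S_j$ contains $N_j\geq3$ rays of $A\cup B$.

By \eqref{sum} we have $\rho<1$ if $\ell=1$ and $\rho>1$ if $\ell\geq2$. Together with Theorem~\ref{thm1} and the examples \eqref{Gm}, this proves~$(a)$.

If $f$ or $1-f$ is exceptional of degree $m$, then $N\geq3m$ and $\rho=5m/6\leq5N/18$. Otherwise, Theorem~\ref{thm3}$(b)$ gives $d_j\leq3/4$ when $N_j=3$, while $d_j<1$ when $N_j\geq4$. Thus $d_j\leq N_j/4$ for all $j$, and hence $\rho\leq N/4$. For $N=3m$ the two bounds are attained by \eqref{Gm} with $\alpha=2\pi/5$ and $\alpha=\pi/3$, respectively.
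\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm3}$(a)$, applied to $f$ and to $1-f$, every odd sector is narrower than the even sectors. So its opening is less than~$\pi$. Since $A\subset\R$, it follows that there are no $1$-sectors, and that each $0$-sector contains exactly one ray of~$A$. Thus $\ell\leq2$.

If $f$ is exceptional, then $\rho=5/6$ or $\rho=5/3$. Otherwise $1/2<d_j\leq3/4$ for all $j$ by Theorem~\ref{thm3}$(b)$, and \eqref{sum} gives $\rho\in(1/2,3/4]$ or $\rho\in(1,3/2]$. The functions \eqref{Gm} with $m=1$ and $m=2$ show that all these orders occur.
\end{proof}

\end{document}
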